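\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent{\it #1.}~~}{\hfill$\square$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\tr}{\operatorname{tr}}

\title{Conical eigenvalue intersections and the recovery of a local Hamiltonian from any of its eigenstates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a finite-range Hamiltonian on a lattice of qubits can be recovered from one of its eigenstates. Garrison and Grover raised this question, and Qi and Ranard conjectured that the answer is generically positive for every eigenstate, ground or excited. We prove the conjecture on all large periodic lattices, for site-dependent and for translation-invariant couplings, when the range is at least $5$ in dimension one and at least $10$ in higher dimension. The reduced states on cubes of a fixed size are enough for the recovery. For site-dependent couplings on chains of large prime length we cover every range, including nearest neighbours.

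The proof finds one good eigenstate among the locally thermal ones and carries the conclusion to all the others by analytic continuation through conical intersections. Its main step is the irreducibility of the characteristic polynomial in each momentum sector.
\end{abstract}

\section{Introduction}

This paper concerns Hamiltonians of the form
\begin{equation}\label{eq-H}
H=\sum_{P}\sum_{x\in\Lambda}a_P(x)\,P_x ,
\end{equation}
acting on $N=L^d$ qubits placed on the torus $\Lambda=(\Z/L\Z)^d$. Here $P$ runs over the Pauli strings supported in a cube of side $r$, $P_x$ is the translate of $P$ by $x$, and the coefficients are real. The range $r$ is fixed and $L$ is large.

An eigenvector of $H$ is also an eigenvector of every multiple of $H$. The reconstruction problem asks whether it can be an eigenvector of any other Hamiltonian of the form \eqref{eq-H}.

Garrison and Grover \cite{GG} argued from the eigenstate thermalization hypothesis that a single eigenstate should encode the Hamiltonian. Qi and Ranard \cite{QR} proposed an exact version: for generic $H$, \emph{each} eigenvector determines $H$ up to a factor. They expressed this through the kernel of a covariance matrix (see also \cite{CC}). They observed that on a given lattice one example implies genericity, and they found examples numerically on short chains. Bairey, Arad and Lindner \cite{BAL} replaced the covariance matrix by linear equations which involve only local expectation values, and tested them numerically. Rigorous guarantees for large systems are available when the data come from a Gibbs state \cite{AAKS} or from the time evolution \cite{CCH}. We know of no proof of the conjecture for lattices of unbounded size.

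The difficulty is to reach every eigenstate. In translation-invariant systems most eigenstates are locally close to equilibrium \cite{BKL,KLW}, but such statements leave out exceptional states and say nothing about the edges of the spectrum.

We deal with the exceptions by an idea of Boscain, Gauthier, Rossi and Sigalotti \cite{BGRS}. Along an analytic path through a conical intersection two eigenvalues are exchanged, so an analytic identity satisfied by one of them passes to the other. In \cite{BGRS} this excludes rational relations among eigenvalues and leads to controllability, the existence of the intersections being a hypothesis. We apply the idea to identities satisfied by \emph{eigenvectors}, and we construct the intersections.

Our results, for $L$ large and for $r\geq5$ if $d=1$, $r\geq10$ if $d\geq2$, are these:
\begin{itemize}
\item for almost every $H$ of the form \eqref{eq-H}, and also for almost every translation-invariant one, the equations of \cite{BAL} recover $H$ from each of its $2^N$ eigenvectors (Theorem~\ref{t-main});
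\item the characteristic polynomial of the translation-invariant family is irreducible in each momentum sector (Theorem~\ref{t-irr}).
\end{itemize}
For site-dependent couplings on chains of large prime length, the first statement holds for all $r\geq2$. The other cases of short range remain open (see Remark~\ref{r-scope}).

\medskip
Section~\ref{s-red} states the theorems and shows that irreducibility reduces the problem to finding one good eigenvector in each sector. Section~\ref{s-one} finds it. Section~\ref{s-ring} uses conical intersections to compute the monodromy of the eigenvalues on a ring, and Section~\ref{s-torus} deduces irreducibility in every dimension.

\section{Irreducible spectra and reconstruction from every eigenstate}\label{s-red}

\subsection{Definitions and main statement}

We write $X_x,Y_x,Z_x$ for the Pauli matrices at the site $x$, and $n_x=(1-Z_x)/2$. The operators $\sigma_x^+$ and $\sigma_x^-$ fill and empty the site $x$. A \emph{configuration} is an element of $\{0,1\}^\Lambda$, identified with a joint eigenvector of the $n_x$.

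Let $\PP_s$ contain one representative of each translation class of Pauli strings on $\Z^d$, other than the identity, that are supported in a cube of side $s$. We choose $\PP_s\subset\PP_{s+1}$. Throughout, $r\geq2$ and $L\geq6r$, so that the strings we use do not wrap around $\Lambda$.

Let $\W$ be the real vector space of all Hamiltonians \eqref{eq-H}, with $P\in\PP_r$. Let $\V\subset\W$ consist of those with constant coefficients $a_P(x)=h_P$. We call $h$ the coefficient vector, and set $h_O=0$ for $O\notin\PP_r$. The Hilbert space is the sum of the joint eigenspaces $\HH_\kappa$ of the translations $T_y$, indexed by the characters $\kappa$ of $\Lambda$. We call $\HH_\kappa$ the \emph{sector} of \emph{momentum} $\kappa$. For translation-invariant $H$ put $\chi_\kappa(\lambda,H)=\det(\lambda-H|_{\HH_\kappa})$.

\begin{definition}
A unit eigenvector $\psi$ of $H\in\W\setminus\{0\}$ is \emph{determining} if the only solutions $A\in\W$ of
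\begin{equation}\label{eq-BAL}
\langle\psi,[A,Q_y]\psi\rangle=0\qquad\text{for all }Q\in\PP_{2r-1},\ y\in\Lambda,
\end{equation}
are the multiples of $H$.
\end{definition}

The coefficients of \eqref{eq-BAL} depend only on the reduced states of $\psi$ on cubes of side $3r-2$. Any $A\in\W$ having $\psi$ as an eigenvector solves \eqref{eq-BAL}. Hence, if $\psi$ is determining, the variance of $A$ in $\psi$ vanishes only for $A\in\R H$. This is the property conjectured in \cite{QR}.

We shall use the following assumption on the range:
\begin{itemize}
\item[{\bf (A)}] Either $d=1$ and $r\geq5$, or $d\geq2$ and $r\geq10$.
\end{itemize}

\begin{theorem}\label{t-main}
There is $L_0=L_0(d,r)$ such that the following holds for $L\geq L_0$.
\begin{enumerate}
\item Under {\bf (A)}, almost every $H\in\W$ and almost every $H\in\V$ has simple spectrum, and all its eigenvectors are determining.
\item If $d=1$ and $L$ is prime, the same is true of almost every $H\in\W$, for any $r\geq2$.
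\end{enumerate}
\end{theorem}

The exceptional Hamiltonians lie in a proper algebraic subset. They do exist: a configuration is an eigenvector of every diagonal Hamiltonian. In the translation-invariant case, almost every coefficient vector $h$ is good for all $L\geq L_0$ at once.

\subsection{Irreducibility reduces the problem to one eigenvector}

\begin{lemma}\label{l-transport}
Let $H(u)$ be a Hermitian matrix depending linearly on $u\in\R^m$, and suppose that $\chi(\lambda,u)=\det(\lambda-H(u))$ is irreducible over $\C$. Let $g$ be a homogeneous polynomial in the entries of a matrix. Assume that $g(\Pi)\neq0$ for the spectral projector $\Pi$ of one simple eigenvalue of one $H(u)$. Then, for $u$ outside a proper algebraic subset, $H(u)$ has simple spectrum and $g(\Pi)\neq0$ for all its spectral projectors.
\end{lemma}

\begin{proof}
At a simple eigenvalue $\lambda$, the adjugate of $\lambda-H(u)$ equals $(\partial_\lambda\chi)\Pi$. So the polynomial $\partial_\lambda\chi\cdot g(\operatorname{adj}(\lambda-H(u)))$ is nonzero at some zero of $\chi$. As $\chi$ is irreducible, the two polynomials are coprime. Their resultant in $\lambda$ is therefore a nonzero polynomial in $u$, and the conclusion holds wherever it does not vanish.
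\end{proof}

For site-dependent couplings, irreducibility follows at once from the argument of \cite{BGRS}.

\begin{lemma}\label{l-W}
The polynomial $\det(\lambda-H)$, $H\in\W$, is irreducible over $\C$.
\end{lemma}

\begin{proof}
Consider $H=\sum_x(b_x^1X_x+b_x^2Z_x)$ with $b_x\in\R^2$. Its eigenvalues $\lambda_s=\sum_xs_x|b_x|$, $s\in\{\pm1\}^\Lambda$, are distinct analytic functions on the connected set where no $b_x$ vanishes. A nonconstant factor $f$ of the determinant vanishes identically on some $\lambda_s$. Move one $b_x$ along a straight line through the conical intersection $b_x=0$. The analytic continuation of $\lambda_s$ is then $\lambda_{s'}$, where $s'$ is $s$ with the sign at $x$ reversed. So $f$ vanishes on all the $\lambda_s$, and has degree $2^N$ in $\lambda$.
\end{proof}

In $\V$ the number of parameters does not grow with $L$, and the corresponding statement is harder. It is proved in Sections~\ref{s-ring} and~\ref{s-torus}.

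\begin{theorem}\label{t-irr}
Let {\bf (A)} hold and let $L$ be large. Then every $\chi_\kappa(\lambda,H)$, $H\in\V$, is irreducible over $\C$, and almost every $H\in\V$ has simple spectrum.
\end{theorem}

Generic simplicity in $\V$ was conjectured in \cite{HH}. It was proved in \cite{KLW} for $d=1$, $r=2$ and $L$ an odd prime. The last ingredient is proved in Section~\ref{s-one}.

\begin{proposition}\label{p-one}
Let $L$ be large, depending on $d$ and $r\geq 2$, and suppose that some element of $\V$ has simple spectrum. Then there is $H\in\V$ with simple spectrum which has a determining eigenvector in every sector.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Proposition~\ref{p-one} applies, by Theorem~\ref{t-irr} in the first case and by \cite{KLW} in the second. The matrix of the system \eqref{eq-BAL} is linear in the projector $\Pi$ onto $\psi$, and $H$ lies in its kernel. Thus $\psi$ is determining if and only if some minor $g(\Pi)$ of order $\dim\W-1$ is nonzero. For $\W$, apply Lemmas~\ref{l-transport} and~\ref{l-W}. For $\V$, apply Lemma~\ref{l-transport} and Theorem~\ref{t-irr} in each sector.
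\end{proof}

\begin{remark}\label{r-scope}
Assumption {\bf (A)} enters only through Theorem~\ref{t-irr}. For $\W$ the proof works with any $r\geq2$, as soon as one element of $\V$ has simple spectrum. We do not treat higher spins or open boundaries. We also give no lower bound on the singular values of \eqref{eq-BAL}, since Lemma~\ref{l-transport} preserves rank but not conditioning.
\end{remark}

\section{Locally thermal eigenstates are determining}\label{s-one}

To first order in $\beta$, the equations \eqref{eq-BAL} for the Gibbs state $e^{-\beta H}/\tr e^{-\beta H}$ say that $[H,A]=0$. We therefore look for a Hamiltonian with no other conserved density, and for an eigenvector which locally resembles such a Gibbs state.

\subsection{A Hamiltonian with no other conserved density}

On $\Z^d$, with unit vectors $e_1,\dots,e_d$, let
\[
H^0=E+\sum_xX_x,\qquad E=\frac12\sum_xZ_x+\sum_x\sum_{j=1}^d\big(Z_xZ_{x+e_j}+Z_xZ_{x+(r-1)e_j}\big).
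\]
The next lemma is in the spirit of \cite{Shiraishi,Chiba}. Its proof is short because the range of $A$ does not exceed that of $H^0$.

\begin{lemma}\label{l-cons}
Let $A=\sum_{P\in\PP_r}\sum_{x\in\Z^d}a_P(x)P_x$ be a formal sum with arbitrary complex coefficients. If $[H^0,A]=0$, then $A$ is a multiple of $H^0$.
\end{lemma}

\begin{proof}
Write $A=\sum_FX_F\alpha_F$, where $F$ runs over finite sets, $X_F=\prod_{x\in F}X_x$, and $\alpha_F$ is a function of the variables $Z_y$. For $F\neq\emptyset$, $\alpha_F$ involves only sites in the union $U_F$ of the cubes of side $r$ containing $F$. Let $\partial_Fg$ be the increment of a function $g$ when the spins in $F$ are reversed. For $F\neq\emptyset$, the coefficient of $X_F$ in $[H^0,A]=0$ gives
\begin{equation}\label{eq-F}
\alpha_F\,\partial_FE=\sum_y\partial_y\alpha_{F\triangle\{y\}} .
\end{equation}
The right-hand side also involves only sites of $U_F$, since commuting with $X_y$ does not enlarge supports.

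Let $|F|\geq2$. Choose a direction $j$ in which two points of $F$ differ, and $x\in F$ with the largest $j$-th coordinate. The site $y=x+(r-1)e_j$ is not in $U_F$, and $x$ is the only point of $F$ coupled to $y$ in $E$. So the coefficient of $Z_y$ in $\partial_FE$ is a nonzero multiple of $Z_x$, and \eqref{eq-F} forces $\alpha_F=0$.

For $F=\{x\}$ we now get $\alpha_x\partial_xE=\partial_x\alpha_\emptyset$. Both increments are odd in $Z_x$, and $\partial_xE$ takes only odd integer values. Hence $\alpha_x$ does not depend on $Z_x$. For $F=\{x,y\}$ we get $\partial_y\alpha_x+\partial_x\alpha_y=0$. The first term is odd in $Z_y$ and the second does not depend on $Z_y$, so both vanish. Thus each $\alpha_x$ is a constant.

Finally, $\alpha_x\partial_x\partial_yE=\partial_x\partial_y\alpha_\emptyset=\alpha_y\partial_x\partial_yE$. Taking $x,y$ adjacent shows that all the $\alpha_x$ have a common value $\alpha$. Then $\alpha_\emptyset=\alpha E$.
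\end{proof}

Let $h^0$ be the coefficient vector of $H^0$, rescaled to have norm one. Extend any function $\omega:\PP_{3r-2}\to\C$ to translates, by invariance, and then by linearity. For $\theta\in(\R/2\pi\Z)^d$ define the matrix
\[
\Phi_\omega(\theta)_{Q,P}=\sum_{x\in\Z^d}e^{i\theta\cdot x}\,\omega([P_x,Q]),\qquad Q\in\PP_{2r-1},\ P\in\PP_r .
\]
The sum is finite and depends linearly on $\omega$. If $A$ has coefficients $a(x)=e^{i\theta\cdot x}a$, then
\begin{equation}\label{eq-symbol}
\omega([A,Q_y])=e^{i\theta\cdot y}\,(\Phi_\omega(\theta)a)_Q .
\end{equation}

\begin{lemma}\label{l-stable}
There is $\delta>0$ with the following property. Suppose that $|h-h^0|\leq\delta$, that $|\omega(O)-h^0_O|\leq\delta$ for all $O\in\PP_{3r-2}$, and that $\Phi_\omega(0)h=0$. Then $\ker\Phi_\omega(0)=\C h$, and $\Phi_\omega(\theta)$ is injective for every $\theta\neq0$.
\end{lemma}

\begin{proof}
Let $\Phi^0$ correspond to $\omega(O)=h^0_O$. For this $\omega$, cyclicity of the trace shows that $\omega([A,Q_y])$ is a fixed nonzero multiple of the coefficient of $Q_y$ in $[H^0,A]$. Every string in $[H^0,A]$ is such a $Q_y$. By Lemma~\ref{l-cons}, $\Phi^0(\theta)$ is injective for $\theta\neq0$, and $\ker\Phi^0(0)=\C h^0$. Moreover the real-linear map
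\begin{equation}\label{eq-lin}
(\xi,b)\mapsto(\xi\cdot\nabla)\Phi^0(0)h^0+\Phi^0(0)b,\qquad\xi\in\R^d,\ b\perp h^0,
\end{equation}
is injective. Indeed, if $(\xi,b)$ is in its kernel, the formal sum with coefficients $a(x)=i(\xi\cdot x)h^0+b$ commutes with $H^0$, so that $\xi=0$ and $b=0$.

Suppose that no $\delta$ works. We obtain $\omega_n\to h^0$ and $h_n\to h^0$ with $\Phi_{\omega_n}(0)h_n=0$, and unit vectors $a_n\in\ker\Phi_{\omega_n}(\theta_n)$ such that $\theta_n\neq0$ or $a_n\notin\C h_n$. By compactness $\theta_n\to0$ and $a_n$ approaches $\C h^0$. After rescaling, $a_n=h_n+b_n$ with $b_n\perp h^0$, $b_n\to0$ and $(\theta_n,b_n)\neq0$. Then
\begin{align*}
0&=\Phi_{\omega_n}(\theta_n)(h_n+b_n)-\Phi_{\omega_n}(0)h_n\\
&=(\theta_n\cdot\nabla)\Phi^0(0)h^0+\Phi^0(0)b_n+o(|\theta_n|+|b_n|),
\end{align*}
which contradicts the injectivity of \eqref{eq-lin}.
\end{proof}

\subsection{Proof of Proposition~\ref{p-one}}

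The following is a weighted form of the second-moment argument of \cite{BKL,KLW}.

\begin{lemma}\label{l-typical}
Let $\delta>0$ and let $L$ be large, depending only on $\delta,d,r$. For every $H\in\V$ with $|h|=1$ and every $\kappa$, there are a unit eigenvector $\psi\in\HH_\kappa$ and a real $c\neq0$ such that
\[
|c^{-1}\langle\psi,O\psi\rangle-h_O|<\delta\qquad\text{for all }O\in\PP_{3r-2}.
\]
\end{lemma}

\begin{proof}
Put $\tilde H=N^{-1/2}H$ and $\tilde O=N^{-1/2}(\sum_xO_x-h_OH)$. Let $\tau$ and $\tau_\kappa$ be the normalized traces on the whole space and on $\HH_\kappa$. Then $\tau(\tilde H^2)=1$, $\tau(\tilde H\tilde O)=0$ and $\tau(\tilde O^2)=1-h_O^2$. We claim that, for fixed $p$ and uniformly in $h$ and $\kappa$,
\begin{equation}\label{eq-wick}
\tau_\kappa(\tilde H^{2p+2})=(2p+1)!!+o(1),\qquad
\tau_\kappa(\tilde H^{2p}\tilde O^2)=(2p-1)!!\,(1-h_O^2)+o(1).
\end{equation}
Expand each product into products of $2p+2$ strings, and join two strings when their supports meet. A term with an isolated string has trace zero. Among the other terms, all but $O(N^p)$ consist of $p+1$ disjoint pairs. These give Wick's formula, which is \eqref{eq-wick} with $\tau$ in place of $\tau_\kappa$. Next, the projector onto $\HH_\kappa$ is $N^{-1}\sum_y\overline{\kappa(y)}T_y$. For $y\neq0$ and any Pauli string $P$ we have $|\tr(T_yP)|\leq2^{N/2}$, because this trace is a product of at most $N/2$ traces of $2\times2$ unitary matrices. So replacing $\tau$ by $\tau_\kappa$ changes the result by at most $2^{-N/2}$ times a power of $N$.

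Take an orthonormal basis $(\psi_j)$ of $\HH_\kappa$ with $\tilde H\psi_j=\mu_j\psi_j$. Suppose that $\sum_O\langle\psi_j,\tilde O\psi_j\rangle^2\geq\delta^2\mu_j^2$ for every $j$. Use $\langle\psi_j,\tilde O\psi_j\rangle^2\leq\langle\psi_j,\tilde O^2\psi_j\rangle$, multiply by $\mu_j^{2p}$ and average over $j$. By \eqref{eq-wick} we get $|\PP_{3r-2}|\geq(2p+1)\delta^2+o(1)$, which is false for a suitable fixed $p$. So the opposite strict inequality holds for some $j$. Take $\psi=\psi_j$ and $c=N^{-1/2}\mu_j\neq0$. Translation invariance gives $\langle\psi,\tilde O\psi\rangle/\mu_j=c^{-1}\langle\psi,O\psi\rangle-h_O$, as required.
\end{proof}

We can now prove Proposition~\ref{p-one}. Let $\delta$ be as in Lemma~\ref{l-stable}. The discriminant is a nonzero polynomial on $\V$, so we can choose $H\in\V$ with simple spectrum, $|h|=1$ and $|h-h^0|\leq\delta/2$. In a given sector, take $\psi$ and $c$ from Lemma~\ref{l-typical} applied with $\delta/2$, and set $\omega(O)=c^{-1}\langle\psi,O\psi\rangle$. Since $\psi$ is an eigenvector, $\Phi_\omega(0)h=0$.

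By \eqref{eq-symbol}, $A\in\W$ solves \eqref{eq-BAL} if and only if the Fourier coefficients of $x\mapsto a(x)$ satisfy $\Phi_\omega(\theta)\hat a(\theta)=0$ for all $\theta\in(2\pi/L)\Z^d$. By Lemma~\ref{l-stable}, $A$ is then a multiple of $H$. \hfill$\square$

\section{Conical intersections and monodromy on a ring}\label{s-ring}

In this section $d=1$, and we need only $L\geq10$. Let $\mathcal R$ be the complex vector space of translation-invariant sums of operators acting on five consecutive sites, the identity included. Call $H\in\mathcal R$ \emph{regular} if its restriction to each sector has simple spectrum. Near a regular point, the eigenvalues of these restrictions are holomorphic functions. We call them \emph{levels}; each level has a momentum. A loop of regular points permutes the levels by analytic continuation.

\begin{proposition}\label{p-ring}
Regular points exist, and every permutation of the levels which preserves momenta is induced by a loop of regular points.
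\end{proposition}

The regular points form the complement of an algebraic hypersurface, which is connected, so the base point does not matter.

\subsection{Some facts about free fermions}

Let $\mathcal Z_M$ be the set of solutions of $z^L=(-1)^{M-1}$. It depends only on the parity of $M$. A \emph{label} is a set $S\subset\mathcal Z_M$ of size $M$, for some $0\leq M\leq L$. Identify the configuration which occupies the sites $0\leq x_1<\dots<x_M<L$ with $\delta_{x_1}\wedge\dots\wedge\delta_{x_M}$. Let $\varphi_S$ be the exterior product of the plane waves $L^{-1/2}(z^x)_{0\leq x<L}$, $z\in S$.

The $\varphi_S$ form an orthonormal basis of eigenvectors of the translation, and we identify the momentum of $S$ with $\prod_{z\in S}z$. For $1\leq M\leq L-1$ every momentum occurs, as one sees by advancing the elements of an arc one at a time. By the Jordan--Wigner transformation \cite{LSM}, the operators
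\[
K_j=\sum_x\sigma_x^+Z_{x+1}\cdots Z_{x+j-1}\sigma^-_{x+j},\qquad1\leq j\leq4,
\]
satisfy $K_j\varphi_S=(\sum_{z\in S}z^j)\varphi_S$. We shall also use
\[
\hat M=\sum_xn_x,\qquad V=\sum_xn_xn_{x+1},\qquad\hat X=\sum_xX_x .
\]

A \emph{collision} of a label $S$ of size $M$ is a pair $(U,U')$ of two-element sets $U=\{z_1,z_2\}\subset S$ and $U'=\{z_3,z_4\}\subset\mathcal Z_M\setminus S$ with $z_1z_2=z_3z_4$. The operator $V$ couples $\varphi_S$ only to itself and to the $\varphi_{(S\setminus U)\cup U'}$. The latter matrix elements have modulus $|z_1-z_2||z_3-z_4|/L$, and
\begin{equation}\label{eq-u}
u_S:=\langle\varphi_S,V\varphi_S\rangle=\frac1L\Big(M^2-\Big|\sum_{z\in S}z\Big|^2\Big).
\end{equation}

\begin{lemma}\label{l-coll}
A label of size $M$ has a collision if and only if $2\leq M\leq L-2$. In that case it is determined by $M$ and its set of collisions.
\end{lemma}

\begin{proof}
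The condition is clearly necessary. Passing to the complement in $\mathcal Z_M$, it suffices to show that, when $2\leq M\leq L/2$, each $z_1\in S$ takes part in a collision.

For $z_2\in S\setminus\{z_1\}$, consider the involution $z\mapsto z_1z_2/z$ of $\mathcal Z_M$. It has at most two fixed points. If it exchanges two points outside $S$, we are done. Otherwise it maps the non-fixed points outside $S$ injectively into $S\setminus\{z_1,z_2\}$, so that $L-M-2\leq M-2$. This forces $M=L/2$ and two fixed points, which means that $z_2/z_1$ is the square of an $L$-th root of unity. If this happened for all $z_2$, then $S$ would be a coset of the group of $(L/2)$-th roots of unity. Its complement would be invariant under the involution and would have more than two points, a contradiction.
\end{proof}

An \emph{edge} is a pair $e=(S,S')$ of labels with the same momentum and $|S'|=|S|+1$. For every edge,
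\begin{equation}\label{eq-cauchy}
\langle\varphi_{S'},\hat X\varphi_S\rangle=L\,\langle\varphi_{S'},\delta_0\wedge\varphi_S\rangle\neq0 .
\end{equation}
Indeed, $\sum_{x=0}^{L-1}(z/w)^x=2w/(w-z)$ for $z\in S$ and $w\in S'$. So the inner product is a nonzero multiple of the Cauchy determinant $\det\big(1/(w-z)\big)$ with $w\in S'$ and $z\in S\cup\{0\}$. Formulas of this kind are classical, see \cite{CIKT}.

\subsection{Proof of Proposition~\ref{p-ring}}

We first remove the degeneracies of the free spectrum.

\begin{lemma}\label{l-split}
There is a Hermitian $H_*\in\mathcal R$ commuting with $\hat M$, with an orthonormal eigenbasis $(\psi_S)$ and eigenvalues $E_S$, such that $\psi_S$ has the particle number and momentum of $S$, and such that the following holds. For an edge $e=(S,S')$ put $b_e=E_S-E_{S'}$ and $v_e=|\langle\psi_{S'},\hat X\psi_S\rangle|$.
\begin{enumerate}
\item[(i)] Distinct labels of the same size and momentum have distinct $E_S$.
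\item[(ii)] $v_e\neq0$ for every edge.
\item[(iii)] Distinct edges with a common vertex have distinct $b_e$.
\item[(iv)] If $e=(S,S')$ and $|S|\leq1$, then $b_e\neq b_{e'}$ for every other edge $e'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $H_*=\sum_{j=1}^4(t_jK_j+\bar t_jK_j^*)+\eta V$, with $t\in\C^4$ generic and $\eta>0$ small. For $\eta=0$ the eigenvalues are $\varepsilon_S(t)=\sum_{z\in S}\sum_j2\operatorname{Re}(t_jz^j)$.

By the Vandermonde determinant, a signed measure on the unit circle with at most nine atoms vanishes if its moments of orders $-4,\dots,4$ vanish. This has two consequences. First, if $S\neq T$ have the same size and $\varepsilon_S\equiv\varepsilon_T$, then $|S\triangle T|\geq10$. Second, the linear forms $\varepsilon_U-\varepsilon_{U'}$ attached to collisions are nonzero, and two of them are proportional only if they have the same unordered pair $\{U,U'\}$.

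Two collisions change at most eight elements of a label. So, for generic $t$, the second-order effective Hamiltonian \cite{BDL} on each degenerate eigenspace of fixed size and momentum is diagonal in the basis $(\varphi_S)$. Its entries are
\begin{equation}\label{eq-exp}
\varepsilon_S+\eta u_S+\eta^2w_S,\qquad w_S(t)=\sum_{(U,U')}\frac{|z_1-z_2|^2|z_3-z_4|^2}{L^2\,(\varepsilon_U(t)-\varepsilon_{U'}(t))},
\end{equation}
the sum being over the collisions of $S$.

Reciprocals of pairwise non-proportional linear forms are linearly independent. Thus the function $w_S$ determines the collisions of $S$, and the spans of the $w_S$ with $|S|$ even and with $|S|$ odd meet only in $0$. By Lemma~\ref{l-coll}, $w_S=0$ exactly when $|S|\in\{0,1,L-1,L\}$. For these sizes the momentum determines the label. For the other sizes, $w_S$ is different for different labels of the same size. Hence the eigenvalues $E_S$ are given by \eqref{eq-exp} up to $O(\eta^3)$, and $\psi_S\to\varphi_S$ as $\eta\to0$. This gives (i), and (ii) follows from \eqref{eq-cauchy}. For the remaining claims it suffices to distinguish the expansions of the $b_e$ as functions of $t$.

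In (iii), by (i), only edges $(S,S')$ and $(S',S'')$ need to be considered. Equal expansions give $w_S+w_{S''}=2w_{S'}$, and by parity both sides vanish. Then $|S'|$ is $1$ or $L-1$. But in that case exactly one of $w_S$ and $w_{S''}$ is zero, a contradiction.

In (iv), let $e'=(T,T')$ have the same expansion as $e$. We have $w_{T'}-w_T=w_{S'}$, and $w_{S'}$ is zero or belongs to an even size. So the odd-sized member of $e'$ has $w=0$, whence $|T|\leq1$ or $|T|\geq L-2$. By \eqref{eq-u}, the second case gives $u_{T'}-u_T\geq2-4/L$, whereas $u_{S'}-u_S\leq4/L$. So $|T|\leq1$ and $w_{T'}=w_{S'}$. If $|S'|=2$, Lemma~\ref{l-coll} gives $T'=S'$, and then $T=S$ by momentum. If $|S'|=1$, then $T=S=\emptyset$, and $T'=S'$ by momentum.
\end{proof}

Consider now the family $H_*+b\hat M+\gamma\hat X$. For $\gamma=0$ its eigenvalues are $E_S+b|S|$. By (i) it is regular for all but finitely many $b\in\C$, and along this line we can index the levels by the labels.

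Fix an edge $e$ and put $(b,\gamma)=(b_e+s\xi,s\zeta)$, with $s>0$ small. To first order in $s$, the eigenvalues are given by the compressions of $\xi\hat M+\zeta\hat X$ to the eigenspaces of $H_*+b_e\hat M$ in each sector. By (i), the labels in one such eigenspace have distinct sizes. By (iii), the compression is a direct sum of $1\times1$ blocks and of $2\times2$ blocks. There is one $2\times2$ block for each edge $e'=(T,T')$ in the eigenspace, and such an edge has $b_{e'}=b_e$. The eigenvalues of this block are
\[
\big(|T|+\tfrac12\big)\xi\pm\tfrac12\sqrt{\xi^2+4v_{e'}^2\zeta^2}.
\]
By (ii), the two levels have a conical intersection at $(b,\gamma)=(b_e,0)$.

The compressions have simple spectra at $(\xi,\zeta)=(1,0)$, hence outside finitely many complex lines of $\C^2$. In the complement of these lines take a loop, based at $(1,0)$, which goes once around the line $\xi=2iv_e\zeta$ and around no other. For small $s$ it is a loop of regular points, and it permutes the levels as it permutes the first-order eigenvalues. The resulting permutation $g_e$ is the product of the disjoint transpositions $(T\;T')$ over the edges $e'$ with $b_{e'}=b_e$ and $v_{e'}=v_e$. In particular it exchanges the two ends of $e$.

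By (iv), $g_e$ is a single transposition if $e=(S,S')$ with $|S|\leq1$, and it fixes every label of size at most one if $|S|\geq2$. The edges with $|S|\geq2$ connect all the labels of size at least two which have a given momentum. So the corresponding $g_e$ generate a group which is transitive on these labels. Conjugating by this group, we obtain the transposition $(S\;T)$ whenever $|S|=1$, $|T|\geq2$ and the momenta agree. Together with $(\emptyset\;\{1\})$, these transpositions generate all the permutations which preserve momenta. \hfill$\square$

\section{Irreducibility in every dimension}\label{s-torus}

Let $\hat\V$ be the complex span of $\V$ and the identity. Adding the identity only shifts $\lambda$, so we may work on $\hat\V$. For $d=1$, Proposition~\ref{p-ring} shows that $\chi_\kappa$ is irreducible already on $\mathcal R\subset\hat\V$, and hence on $\hat\V$. Until the last paragraph we assume $d\geq2$ and $r\geq10$.

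Fix $\kappa$ and an irreducible factor $f$ of $\chi_\kappa$, monic in $\lambda$. A diagonal element $G\in\hat\V$ is a function $G(\sigma)$ of the configuration. On the diagonal elements, $\chi_\kappa$ is a product of linear forms $\lambda-G(\sigma)$. Let $\mathcal S$ be the set of configurations whose form divides the restriction of $f$.

A \emph{row} is a line of $\Lambda$ in the direction $e_1$, and a \emph{run} is a maximal block of consecutive occupied sites in a row. Let $R_1,R_2,R_3$ count the runs of length $1,2,3$, let $R_4$ count the occurrences of $1111$ in the rows, and put $\RR=(R_1,\dots,R_4)$. These are diagonal elements of $\hat\V$. Our aim is to show that
\begin{equation}\label{eq-aim}
(0,1,0,0)\in\RR(\mathcal S).
\end{equation}

\subsection{Relabelling the rows}

\begin{lemma}\label{l-rows}
Let $L$ be large. There is an integer $m\geq1$ such that every nonzero value of $R_2$ or $R_3$ on $\mathcal S$ is at least $m$, and $(J,m,0,0)\in\RR(\mathcal S)$ for some $J\geq0$.
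\end{lemma}

\begin{proof}
For $K\in\mathcal R$, let $H(K)\in\hat\V$ be the sum of copies of $K$ acting on the $L^{d-1}$ rows. Its eigenvalues are the sums $E_\nu$ over multisets $\nu$ of $L^{d-1}$ levels of the ring. Fix $u\in\R^4$ with rationally independent entries, and a regular point $K_0$ very close to the ring Hamiltonian $u\cdot\RR$. Each level $a$ at $K_0$ is close to $u\cdot\RR(a)$ for a unique value $\RR(a)$ of the run counts on the ring. We call this value its type.

Let $\mathcal N$ be the set of multisets $\nu$ such that $f(E_\nu(K),H(K))=0$ identically near $K_0$. The roots of $f$ near $K_0$ are exactly these $E_\nu$. By continuity of the roots,
\begin{equation}\label{eq-types}
\RR(\mathcal S)=\Big\{\sum_a\nu(a)\RR(a)\ \Big|\ \nu\in\mathcal N\Big\},
\end{equation}
where $\nu(a)$ is the multiplicity of $a$. An identity $f(E_\nu,H)=0$ survives analytic continuation. So, by Proposition~\ref{p-ring}, $\mathcal N$ is invariant under all momentum-preserving permutations of the levels.

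Let $m$ be the least positive multiplicity occurring in any $\nu\in\mathcal N$. The first claim follows from \eqref{eq-types}.

Each free translation orbit of ring configurations accounts for one level of its type in every momentum. So every momentum has a level of type $(0,1,0,0)$. It also has at least $2^k$ levels with types of the form $(n,0,0,0)$, where $k=\lfloor(L-4)/3\rfloor$. To see this, concatenate $k$ blocks, each equal to $10$ or $100$, append a $1$, and fill up with zeros; the longest gap marks the origin. For large $L$ we have $2^k\geq L^{d-1}$.

Take $\nu\in\mathcal N$ containing a level of multiplicity $m$. A momentum-preserving permutation sends this level to one of type $(0,1,0,0)$, and the other levels of $\nu$ to levels of types $(n,0,0,0)$. Now apply \eqref{eq-types}.
\end{proof}

\subsection{Local moves}

Let $C$ be a tuple of real diagonal elements of $\hat\V$. On the operators of $\hat\V$ which commute with $C$, $\chi_\kappa$ is the product of the characteristic polynomials of the blocks $\{C=q\}$. These are pairwise coprime, since they have different roots at some component of $C$. So $f=\prod_qf_q$ there, with $f_q$ dividing the polynomial of the block $q$. At a diagonal $G$, the roots of $f_q$ are the values $G(\sigma)$ with $\sigma\in\mathcal S$ and $C(\sigma)=q$.\begin{lemma}\label{l-dark}
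Let $G\in\hat\V$ be diagonal and nonnegative, and suppose that $G(\sigma)=0$ for all $\sigma\in\mathcal S$ with $C(\sigma)=q$. Let $A\in\hat\V$ be Hermitian and commute with $C$. Then for every root $\lambda$ of $f_q(\cdot,A)$ there is $\psi\neq0$ with $A\psi=\lambda\psi$, $C\psi=q\psi$ and $G\psi=0$.
\end{lemma}

\begin{proof}
For real $s$, the roots of $f_q(\cdot,A+sG)$ lie within $\|A\|$ of the spectrum of $sG$. They are $o(|s|)$ as $|s|\to\infty$, because $f_q$ is homogeneous and all the roots of $f_q(\cdot,G)$ are zero. Hence they are bounded. The coefficients of $f_q(\cdot,A+sG)$ are then bounded polynomials in $s$, so they are constant. Taking $s=i$, we find $\psi\neq0$ in the block with $(A+iG)\psi=\lambda\psi$. As $\lambda$ is real, $\langle\psi,G\psi\rangle=0$, and so $G\psi=0$.
\end{proof}

A \emph{pattern} is a configuration on a subset of a cube of side $r$.

\begin{lemma}\label{l-move}
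Let $k\in\{2,3\}$ and let $p,p'$ be patterns on the same set. Suppose that, in any configuration, replacing an occurrence of $p$ by $p'$ changes $\RR$ by a fixed vector $\mathbf v$ with $v_k=1$, and creates a run of length $k$ at a fixed position of the pattern. If $\sigma\in\mathcal S$ contains $p$ and $R_k(\sigma)=0$, then $\RR(\sigma)+n\mathbf v\in\RR(\mathcal S)$ for some integer $n\geq1$.
\end{lemma}

\begin{proof}
Put $C=\RR-\mathbf vR_k$, $q=\RR(\sigma)$ and $G=R_k$. If the conclusion fails, Lemma~\ref{l-dark} applies. Let $B$ be the sum of the translates of $|p'\rangle\langle p|$, and let $N_p$ count the occurrences of $p$. The operator $B$ commutes with $C$ and raises $G$ by one.

Take $A=N_p+\gamma(B+B^*)$ with $\gamma>0$, a root $\lambda$ of $f_q(\cdot,A)$, and $\psi$ as in Lemma~\ref{l-dark}. The components of $A\psi=\lambda\psi$ with $G=0$ and $G=1$ give $N_p\psi=\lambda\psi$ and $B\psi=0$. A configuration produced by $B$ from the support of $\psi$ has exactly one run of length $k$, which shows where the replacement took place. So no cancellation occurs in $B\psi$, and no configuration in the support of $\psi$ contains $p$. Hence $\lambda=0$.

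Letting $\gamma\to0$, we see that all the roots of $f_q(\cdot,N_p)$ vanish. This is absurd, since $N_p(\sigma)\geq1$ is one of them.
\end{proof}

Call a run of length two a \emph{head}, and let its position be that of its first site. Put $I=[-2,3]\times[-1,1]^{d-1}$. A head at $x$ is \emph{crowded} if $x+I$ contains an occupied site which is not part of it.

\begin{lemma}\label{l-meet}
Let $q=(J,m,0,0)\in\RR(\mathcal S)$, with $m\geq1$ and $J+m\geq2$. Then some $\sigma\in\mathcal S$ with $\RR(\sigma)=q$ has a crowded head.
\end{lemma}

\begin{proof}
Suppose not. Then Lemma~\ref{l-dark} applies with $C=\RR$ and with $G$ the number of crowded heads. Let $B_j$ be the sum of the translates of the operator which moves a head from $0$ to $e_j$, provided that all other sites of $[-1,2]e_1$ and of $e_j+[-1,2]e_1$ are empty. It commutes with $\RR$.

On functions on $\Lambda^m$, let $D_j$ be the sum over $i$ of the shifts of the $i$-th variable by $e_j$. The $D_j$ are normal and commute. So we can choose $t\in\C^d$ such that every eigenvector of $\sum_j(t_jD_j+\bar t_jD_j^*)$ is an eigenvector of all the $D_j$ and $D_j^*$.

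Lemma~\ref{l-dark} gives an eigenvector $\psi$ of $A=\sum_j(t_jB_j+\bar t_jB_j^*)$ supported on configurations with $\RR=q$ and no crowded head. As $A$ does not move the runs of length one, we may assume that they occupy a fixed set $Y$. Regard $\psi$ as a symmetric function of the positions of the heads, extended by zero to $\Lambda^m$. When no head is crowded, every move of a head by $\pm e_j$ is allowed. Hence $A$ acts on $\psi$ as $\sum_j(t_jD_j+\bar t_jD_j^*)$ does. It follows that for each $e\in\{\pm e_1,\dots,\pm e_d\}$ there is $\mu_e$ with
\begin{equation}\label{eq-free}
\sum_{i=1}^m\psi(x_1,\dots,x_i-e,\dots,x_m)=\mu_e\,\psi(x_1,\dots,x_m)\qquad\text{on }\Lambda^m.
\end{equation}

Suppose that $J\geq1$, and fix $y\in Y$. Choose $(x_1,\dots,x_m)$ in the support of $\psi$ with the graph distance from $x_1$ to $y$ minimal. This distance is positive, so we can choose $e$ with $x_1+e$ closer to $y$. Evaluate \eqref{eq-free} at $(x_1+e,x_2,\dots,x_m)$. By minimality, all the terms vanish except the one with $i=1$. This gives $\psi(x_1,\dots,x_m)=0$, a contradiction.

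If $J=0$, then $m\geq2$, and we minimize the distance from $x_1$ to $x_2$ instead. Since the heads are not crowded, $x_1$ and $x_2$ differ by at least two in some coordinate. Let $e$ point from $x_1$ towards $x_2$ in that coordinate, and evaluate \eqref{eq-free} as before. The distance has decreased by two in the term $i=2$, and by one in the terms $i\geq3$ and on the right-hand side. We reach the same contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{t-irr}}

Take $m$ from Lemma~\ref{l-rows}, and the least $J$ with $(J,m,0,0)\in\RR(\mathcal S)$. Suppose that $J+m\geq2$. By Lemma~\ref{l-meet}, some $\sigma\in\mathcal S$ with these run counts has a crowded head, which we place at the origin.

Let $p$ be the restriction of $\sigma$ to $[-4,5]\times[-1,1]^{d-1}$. This box contains every run which meets $I$, together with the two empty sites bounding it. Obtain $p'$ by erasing all these runs and then occupying $0$, $e_1$ and $2e_1$. The replacement changes $\RR$ by $(-i,-j,1,0)$, with $i\geq0$, $j\geq1$ and $i+j\geq2$. By Lemma~\ref{l-move},
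\[
(J-ni,\ m-nj,\ n,\ 0)\in\RR(\mathcal S)\qquad\text{for some }n\geq1 .
\]
Lemma~\ref{l-rows} gives $n\geq m$. Since $m-nj\geq0$, we get $n=m$ and $j=1$, and therefore $i\geq1$.

Apply Lemma~\ref{l-move} again, with $k=2$, $p=01110$ and $p'=01100$. It gives $(J-mi,n',m-n',0)\in\RR(\mathcal S)$ for some $n'\geq1$, and $n'=m$ by Lemma~\ref{l-rows}. This contradicts the minimality of $J$. So $J=0$ and $m=1$, which proves \eqref{eq-aim}.

The configurations with $\RR=(0,1,0,0)$ form one free translation orbit. Thus, for $u$ with rationally independent entries, $u_2$ is a simple root of $\chi_\kappa(\cdot,u\cdot\RR)$. By \eqref{eq-aim} it is a root of every irreducible factor of $\chi_\kappa$. Hence $\chi_\kappa$ is irreducible.

It remains to compare different sectors, for any $d\geq1$. Consider
\[
H=\hat M+\sum_x\big(t\,\sigma^+_{x}\sigma^-_{x+e_j}+\bar t\,\sigma^-_{x}\sigma^+_{x+e_j}\big),\qquad\hat M=\sum_{x\in\Lambda}n_x,
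\]
with $t\in\C$ small. In each sector exactly one eigenvalue is close to $1$, namely that of the one-particle plane wave. As a function of $t$ it determines $\kappa(e_j)$. The irreducible monic polynomials $\chi_\kappa$ are therefore distinct, and their product has a nonzero discriminant. So almost every $H\in\V$ has simple spectrum. \hfill$\square$

\end{document}
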